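\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\ot}{\otimes}
\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bu}{\bullet}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}

\title[Gerstenhaber brackets via Euler derivations]
{Gerstenhaber brackets for quantum symmetric algebras and their
group extensions via Euler derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Witherspoon and Zhou for the
Gerstenhaber bracket on the Hochschild cohomology of a quantum symmetric
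algebra extended by a finite group acting diagonally. The proof shows that the
bracket is forced by the cup product, the multigrading, and the Leibniz rule for
the Euler derivations. It uses neither a chain map from the bar resolution to
the Koszul resolution nor a homotopy formula for the bracket. We also obtain the
coefficients of the formula in closed form.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology groups that Hochschild \cite{Ho} attached to an associative
algebra carry a cup product and a graded Lie bracket. Gerstenhaber \cite{Ge}
proved that the first operation is graded commutative and that the second acts
on it by graded derivations. For a polynomial ring, one recovers polyvector
fields with their wedge product and Schouten--Nijenhuis bracket.

For a quantum symmetric algebra $S_{\bf q}(V)$, or a group extension
$S_{\bf q}(V)\rtimes G$, the cup product can be read off from the Koszul
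resolution \cite{NSW}. The bracket has required much more work. Witherspoon and
Zhou \cite[Theorems~5.1 and~7.1]{WZ} computed it for diagonal actions by
constructing a chain contraction of the Koszul resolution, deriving from it a
chain map out of the bar resolution, and transporting cocycles along that map.

In this paper we deduce the bracket from the cup product. In
Section~\ref{sec:euler} we record the one consequence of the Leibniz rule that
we need, which concerns the Euler derivations $\theta_i$ of a multigraded
algebra. In Section~\ref{sec:cup} we recall, with proofs, the known ring
structure of the cohomology. The new step is Proposition~\ref{prop:unique}: at
most one operation behaves as the bracket must with respect to the $\theta_i$.
The reason is a count of degrees. After an easy reduction, the difference of two
such operations, evaluated in degrees $m$ and $n$, is annihilated by $m+n$ of
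the $\theta_i$, and no nonzero element of degree $m+n-1$ has this property.
Three commutation rules then identify the bracket with a projected quantum
Schouten--Nijenhuis bracket (Theorem~\ref{thm:main}). Expanding it gives the
formula of \cite{WZ}, in the same generality and with explicit coefficients
(Corollary~\ref{cor:explicit}). The unspecified scalars in that formula must be
attached to the individual terms of a difference quotient, as they are in the
original proof; we explain this in Remark~\ref{rem:WZ}. We also recover the
vanishing result of \cite{WZ} for nondiagonal actions
(Corollary~\ref{cor:constant}).

Brackets for group extensions of polynomial rings were studied by Halbout and
Tang \cite{HT} and by Shepler and Witherspoon \cite{SW}. Negron and Witherspoon
\cite{NW2} showed that in characteristic $0$ they are projections of Schouten
brackets, for arbitrary linear actions, and the statement of
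Theorem~\ref{thm:main} is modeled on theirs. Their method \cite{NW1} replaces
chain maps by an explicit homotopy on the tensor square of a resolution. The
same method underlies the bracket formulae for twisted tensor products due to
Grimley, Nguyen, and Witherspoon \cite{GNW} and to Briggs and Witherspoon
\cite{BW}; quantum symmetric algebras are iterated products of this kind. Our
proof needs no such homotopy, and the Euler derivations are the only cocycles
that we write down on the bar resolution. Computing brackets with derivations
first and then using the Leibniz rule to save labor is a familiar device; see
\cite{SA,KS}. Here that device suffices for all brackets, although the
cohomology need not be generated in degrees $0$ and $1$. The description of
weight spaces on which we rely appears, for $G=1$, in work of Matviichuk, Pym,
and Schedler \cite[Section~2]{MPS}.

Throughout, $\k$ is a field of any characteristic and $\ot=\ot_{\k}$. References
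to \cite{WZ} follow the arXiv version of May 2014.

\section{Euler derivations and the Leibniz rule}\label{sec:euler}

For an algebra $B$ and a $B$-bimodule $M$, write
$C^m(B,M)=\Hom_{\k}(B^{\ot m},M)$ for the Hochschild cochains. The cup product
and bracket of $f\in C^m(B,B)$ and $f'\in C^n(B,B)$ are given by
\begin{gather*}
(f\smile f')(b_1,\ldots,b_{m+n})=f(b_1,\ldots,b_m)\,f'(b_{m+1},\ldots,b_{m+n}),\\
[f,f']=\sum_{s=1}^m(-1)^{(n-1)(s-1)}f\circ_s f'
 -(-1)^{(m-1)(n-1)}\sum_{s=1}^n(-1)^{(m-1)(s-1)}f'\circ_s f,
\end{gather*}
where $f\circ_s f'$ is obtained by substituting $f'$ into the $s$th argument of
$f$. Gerstenhaber \cite{Ge} proved that for $\alpha\in\HH^m(B)$,
$\beta\in\HH^n(B)$, and $\eta\in\HH^{\bu}(B)$,
\begin{gather}
\alpha\smile\beta=(-1)^{mn}\beta\smile\alpha,\qquad
[\alpha,\beta]=-(-1)^{(m-1)(n-1)}[\beta,\alpha],\label{eq:comm}\\
[\alpha\smile\eta,\beta]=[\alpha,\beta]\smile\eta
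 +(-1)^{m(n-1)}\alpha\smile[\eta,\beta].\label{eq:leibniz}
\end{gather}

Suppose that $B$ is graded by $\Z^r$. We call this grading \emph{weight} and
reserve \emph{degree} for cohomological degree. A cochain has weight $\gamma$ if
it raises the total weight of homogeneous arguments by $\gamma$, and a class has
weight $\gamma$ if some representative does. The \emph{Euler derivation}
$\theta_i$ multiplies each homogeneous element of $B$ by the $i$th coordinate of
its weight. We use the same symbol for its class in $\HH^1(B)$.

\begin{Prop}\label{prop:euler}
Let $\alpha\in\HH^m(B)$ and $\beta\in\HH^n(B)$ have weights $\gamma$ and
$\lambda$. Then $[\alpha,\beta]$ has weight $\gamma+\lambda$, we have
$[\theta_i,\beta]=\lambda_i\beta$, and
\[
[\alpha\smile\theta_i,\beta]=[\alpha,\beta]\smile\theta_i
 +(-1)^{m(n-1)}\lambda_i\,\alpha\smile\beta .
\]
\end{Prop}

\begin{proof}
Weights add under substitution. If $f'$ is a cochain of weight $\lambda$, then
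$[\theta_i,f']=\theta_i\circ_1f'-\sum_s f'\circ_s\theta_i=\lambda_if'$. Now take
$\eta=\theta_i$ in \eqref{eq:leibniz}.
\end{proof}

\section{Cup products for quantum symmetric algebras and their group extensions}
\label{sec:cup}

The results of this section are due to Naidu, Shroff, and Witherspoon
\cite[Theorems~3.1 and~4.1]{NSW}. We present them in the form used in \cite{Ne}
and \cite{MPS}.

Let $V$ have basis $x_1,\ldots,x_N$, with dual basis $dx_1,\ldots,dx_N$. Fix
$q_{ij}\in\k^{\times}$ with $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$. Let
$R\subseteq V\ot V$ be spanned by the elements $x_i\ot x_j-q_{ij}x_j\ot x_i$,
and put
\[
A=S_{\bf q}(V)=T(V)/(R),\qquad
E=\Wedge_{{\bf q}^{-1}}(V^*)=T(V^*)/(R^{\perp}).
\]
The relations of $E$ are $(dx_i)^2=0$ and
$dx_i\,dx_j=-q_{ij}^{-1}dx_j\,dx_i$. Let $G$ be a finite group, with $|G|\neq0$
in $\k$, that acts linearly on $V$ and preserves $R$. Let $B=A\rtimes G$. We
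write $ag$ for $a\,\sharp\,g$, so that $ga=({}^ga)g$.

Let $K=B\ot E$ be the tensor product algebra, with degree taken from $E$. The
group $G$ acts on $K$, by conjugation on $B$ and by the dual action on $E$. We
abbreviate $x_i\ot1$ and $1\ot dx_i$ to $x_i$ and $dx_i$, and set
\[
t_i=x_i\ot dx_i,\qquad t=t_1+\cdots+t_N .
\]
The relations give $t_i^2=0$ and $t_it_j=-t_jt_i$, so $t^2=0$. Hence
$dv=tv-(-1)^mvt$, for $v$ of degree $m$, is a differential on $K$. For an
$m$-cochain $f$ on $A$ or on $B$ with values in $B$, let
\[
\Gamma(f)=\sum_{1\leq i_1,\ldots,i_m\leq N}
 f(x_{i_1},\ldots,x_{i_m})\ot dx_{i_1}\cdots dx_{i_m}.
\]
After each product of the $dx_i$ is put in increasing order, this is the formula
for $\Gamma$ in \cite[Section~7, Step~(iii)]{WZ}. Thus we identify cohomology
classes exactly as is done there.

\begin{Prop}\label{prop:cup}
The map $\Gamma$ induces an isomorphism of graded algebras
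$\HH^{\bu}(B)\to\coh^{\bu}(K)^G$.
\end{Prop}

\begin{proof}
By inspection, $\Gamma$ is multiplicative, and it is $G$-equivariant on
$C^{\bu}(A,B)$. When $\Gamma$ is applied to the Hochschild coboundary of $f$,
the inner terms vanish because $\sum_{i,j}x_ix_j\ot dx_i\,dx_j=t^2=0$, and the
two outer terms give $d\Gamma(f)$. So $\Gamma$ is a chain map.

We now use two standard facts. First, since $\k G$ is separable,
$\HH^{\bu}(B)$ is computed by the subcomplex of $\k G$-bimodule maps
$B^{\ot_{\k G}m}\to B$ \cite{GS}. Restriction to $A$ identifies this subcomplex
with $C^{\bu}(A,B)^G$. Second, $A$ is Koszul: if
$W_m=\bigcap_iV^{\ot i}\ot R\ot V^{\ot(m-2-i)}$, with $W_0=\k$ and $W_1=V$,
then the subcomplex $A\ot W_{\bu}\ot A$ of the bar resolution is itself a free
bimodule resolution of $A$ \cite{Pr,Wa}. The degree $m$ part of $E$ is $W_m^*$,
and $\Gamma$ is restriction of cochains to $W_m$. So
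$\Gamma:C^{\bu}(A,B)\to K$ is a quasi-isomorphism. Taking $G$-invariants, which
is exact, finishes the proof.
\end{proof}

Suppose that $B$ is graded with each $x_i$ homogeneous and $G$ in weight $0$.
Give $dx_i$ the weight opposite to that of $x_i$. Then \emph{a class has weight
$\gamma$ if and only if its image in $\coh^{\bu}(K)$ does}. Indeed, the weight
$\gamma$ component $f_\gamma$ of a cocycle $f$ is a cocycle, and
$\Gamma(f_\gamma)=\Gamma(f)_\gamma$. If the class of $\Gamma(f)$ has weight
$\gamma$, then $f$ and $f_\gamma$ are therefore cohomologous. The converse is
clear.

From here until Corollary~\ref{cor:constant}, assume that the action is
diagonal, say ${}^gx_i=\chi_i(g)x_i$. Grade $B$ by $\Z^N$, giving $x_i$ the
standard basis vector $e_i$ as its weight. For $a\in\N^N$ and
$J=\{j_1<\cdots<j_m\}\subseteq\{1,\ldots,N\}$, write
$x^a=x_1^{a_1}\cdots x_N^{a_N}$, $dx_J=dx_{j_1}\cdots dx_{j_m}$, and
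$e_J=\sum_{j\in J}e_j$. The \emph{monomials}
\[
v=x^ag\ot dx_J
\]
form a basis of $K$, and $v$ has degree $m$ and weight $\gamma=a-e_J$. Every
coordinate of $\gamma$ is at least $-1$, and $\gamma_i=-1$ implies $i\in J$.
The defining relations show that
\begin{equation}\label{eq:vt}
vt_i=\begin{cases}
0&\text{if } i\in J,\\
\text{a nonzero multiple of } x^{a+e_i}g\ot dx_{J\cup\{i\}}&\text{if } i\notin J,
\end{cases}
\end{equation}
and that
\begin{equation}\label{eq:xi}
vt_i=(-1)^m\xi_i\,t_iv,\qquad\text{where}\quad
\xi_i=\chi_i(g)\prod_{s=1}^Nq_{si}^{\gamma_s}.
\end{equation}
Let $K_{g,\gamma}$ be the span of the monomials with group element $g$ and
weight $\gamma$. It is stable under multiplication by each $t_i$, so it is a
subcomplex. Put
\[
C_g=\Big\{\gamma\in(\N\cup\{-1\})^N\ \Big|\ \text{for each } i,\ \gamma_i=-1
\text{ or } \prod_{s}q_{is}^{\gamma_s}=\chi_i(g)\Big\}.
\]
Let $H$ be the sum of the $K_{g,\gamma}$ with $\gamma\in C_g$, and let
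$P:K\to H$ be the projection along the other $K_{g,\gamma}$. Then $P$ commutes
with multiplication by $t_i$. It also commutes with $G$, since $C_g$ depends
only on the conjugacy class of $g$.

\begin{Prop}\label{prop:H}
If $v\in H$ has degree $m$, then $vt_i=(-1)^mt_iv$ for all $i$. The differential
vanishes on $H$, and $P$ induces an isomorphism $\coh^{\bu}(K)\to H$.
\end{Prop}

\begin{proof}
Let $v\in K_{g,\gamma}$ be a monomial. If $\gamma\in C_g$, then for each $i$
either $\xi_i=1$ or $vt_i=t_iv=0$. This proves the first two claims. In general,
$K_{g,\gamma}$ is free of rank one over the exterior algebra on the $t_i$ with
$\gamma_i\geq0$, by \eqref{eq:vt} and \eqref{eq:xi}; its generator is the
monomial with $J=\{i\mid\gamma_i=-1\}$. By \eqref{eq:xi}, the differential is
left multiplication by $\sum_{\gamma_i\geq0}(1-\xi_i)t_i$. If
$\gamma\notin C_g$, this linear form is nonzero, and so $K_{g,\gamma}$ is
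acyclic.
\end{proof}

We henceforth identify $\HH^{\bu}(B)$ with $H^G$ by means of $P\Gamma$. Since
$\Gamma(\theta_i)=t_i$, we have
\begin{equation}\label{eq:dictionary}
\alpha\smile\beta=P(\alpha\beta),\qquad \alpha\smile\theta_i=\alpha t_i
\qquad(\alpha,\beta\in H^G).
\end{equation}
Let $\R=\frac1{|G|}\sum_{k\in G}k$ be the Reynolds operator. It commutes with
multiplication by the invariant elements $t_i$. The classes $\R v$, for $v$ a
monomial in $H$, span $H^G$; we call them \emph{basic}. All monomials occurring
in $\R(x^ag\ot dx_J)$ have the same $a$ and the same $J$.

\section{Gerstenhaber brackets for diagonal actions}\label{sec:bracket}

We first show that the properties found in Section~\ref{sec:euler} characterize
the bracket.

\begin{Prop}\label{prop:unique}
Let $S:H^G\times H^G\to H$ be a bilinear map. Suppose that for all basic classes
$\alpha,\beta$, of degrees $m,n$ and weights $\gamma,\lambda$,
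\begin{itemize}
\item[(i)] $S(\alpha,\beta)$ has degree $m+n-1$ and weight $\gamma+\lambda$;
\item[(ii)] $S(\alpha,\beta)=-(-1)^{(m-1)(n-1)}S(\beta,\alpha)$;
\item[(iii)] $S(\alpha t_i,\beta)=S(\alpha,\beta)t_i
 +(-1)^{m(n-1)}\lambda_iP(\alpha\beta)$ for all $i$.
\end{itemize}
Then $S$ is the Gerstenhaber bracket.
\end{Prop}

\begin{proof}
The bracket satisfies (i)--(iii), by \eqref{eq:comm},
Proposition~\ref{prop:euler}, and \eqref{eq:dictionary}. So the difference
$F=S-[\ ,\ ]$ satisfies (i), (ii), and
\[
F(\alpha t_i,\beta)=F(\alpha,\beta)t_i .
\]
Let $\alpha=\R(x^ag\ot dx_J)$ and $\beta=\R(x^bh\ot dx_L)$ be basic, with
$|J|=m$ and $|L|=n$. We show that $F(\alpha,\beta)=0$ by induction on $m+n$.

Suppose that $J\cap L=\varnothing$; this includes the case $m+n=0$. For
$j\in J$ we have $\alpha t_j=0$, and hence $F(\alpha,\beta)t_j=0$. By (ii), the
same holds for $j\in L$. It follows from \eqref{eq:vt} that every monomial
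occurring in $F(\alpha,\beta)$ contains $dx_j$ for all $m+n$ indices
$j\in J\cup L$. But $F(\alpha,\beta)$ has degree $m+n-1$, so it is $0$.

Now suppose that $j\in J\cap L$. If $a_j=b_j=0$, then $\gamma_j+\lambda_j=-2$,
and $K$ is zero in such a weight. Otherwise we may assume by (ii) that $a_j>0$.
Then $\alpha'=\R(x^{a-e_j}g\ot dx_{J\setminus\{j\}})$ is basic, because the
group element and the weight are unchanged. By \eqref{eq:vt}, $\alpha$ is a
multiple of $\alpha't_j$, and $F(\alpha't_j,\beta)=F(\alpha',\beta)t_j=0$ by
induction.
\end{proof}

It remains to exhibit one such operation. Define linear operators $\partial_j$
and $\iota_j$ on $K$ by their values on a monomial $v=x^ag\ot dx_J$:
\begin{itemize}
\item $\partial_jv$ is the multiple of $x^{a-e_j}g\ot dx_J$ for which
$x_j(\partial_jv)=a_jv$, and is $0$ if $a_j=0$;
\item $\iota_jv$ is the multiple of $x^ag\ot dx_{J\setminus\{j\}}$ for which
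$(\iota_jv)\,dx_j=v$ if $j\in J$, and is $0$ if $j\notin J$.
\end{itemize}
Thus $\partial_j$ differentiates from the left and $\iota_j$ contracts from the
right. For $u,v\in K$, set
\[
u*v=\sum_{j=1}^N(\iota_ju)(\partial_jv).
\]

\begin{Thm}\label{thm:main}
Let $G$ act diagonally on $x_1,\ldots,x_N$, with $|G|\neq0$ in $\k$. The
Gerstenhaber bracket of $\alpha\in\HH^m(S_{\bf q}(V)\rtimes G)$ and
$\beta\in\HH^n(S_{\bf q}(V)\rtimes G)$ is
\[
[\alpha,\beta]=P\big((-1)^{(m-1)(n-1)}\,\alpha*\beta-\beta*\alpha\big).
\]
\end{Thm}

\begin{proof}
Call the right side $S(\alpha,\beta)$. Conditions (i) and (ii) of
Proposition~\ref{prop:unique} are immediate. For (iii) we use three rules, valid
for every monomial $v=x^ag\ot dx_J$ in $H$ of any degree $p$:
\begin{align}
\iota_j(vt_i)&=-q_{ij}(\iota_jv)t_i+\delta_{ij}\,vx_i,\label{eq:r1}\\
q_{ij}\,t_i(\partial_jv)&=(-1)^p(\partial_jv)t_i,\label{eq:r2}\\
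\partial_j(vt_i)&=(\partial_jv)t_i+(-1)^p\delta_{ij}\,dx_i\,v.\label{eq:r3}
\end{align}
For $i\neq j$, rule \eqref{eq:r1} follows from
$dx_j\,dx_i=-q_{ij}\,dx_i\,dx_j$. For $i=j$, both of its sides are $0$ if
$i\in J$, and both are $vx_i$ if $i\notin J$. To check the other two rules,
multiply on the left by $x_j$, which is injective on $K$. Since
$q_{ij}x_jt_i=t_ix_j$, they become
\[
a_jt_iv=(-1)^pa_jvt_i,\qquad
(a_j+\delta_{ij})vt_i=a_jvt_i+(-1)^p\delta_{ij}t_iv,
\]
and both hold by Proposition~\ref{prop:H}.

Let $\alpha$ and $\beta=\R(x^bh\ot dx_L)$ be basic. Put $\varepsilon=1$ if
$i\in L$ and $\varepsilon=0$ if not, so that $\lambda_i=b_i-\varepsilon$. Then
$x_i(\partial_i\beta)=b_i\beta$ and $(\iota_i\beta)\,dx_i=\varepsilon\beta$.
Applying \eqref{eq:r1} to $\alpha$ and \eqref{eq:r2} to $\beta$ gives the first
of the following equations, and applying \eqref{eq:r3} to $\alpha$ gives the
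second:
\begin{align*}
(\alpha t_i)*\beta&=(-1)^{n-1}(\alpha*\beta)t_i+b_i\,\alpha\beta,\\
\beta*(\alpha t_i)&=(\beta*\alpha)t_i+(-1)^m\varepsilon\,\beta\alpha .
\end{align*}
By \eqref{eq:comm} and \eqref{eq:dictionary},
$P(\beta\alpha)=(-1)^{mn}P(\alpha\beta)$. Therefore
\begin{align*}
S(\alpha t_i,\beta)
&=P\big((-1)^{m(n-1)}(\alpha t_i)*\beta-\beta*(\alpha t_i)\big)\\
&=S(\alpha,\beta)t_i+(-1)^{m(n-1)}(b_i-\varepsilon)P(\alpha\beta),
\end{align*}
which is (iii).
\end{proof}

\section{Explicit coefficients and vanishing of brackets}\label{sec:explicit}

We now expand Theorem~\ref{thm:main} in the notation of \cite{WZ}. Let
\[
\alpha=x^ag\ot dx_J\qquad\text{and}\qquad\beta=x^bh\ot dx_L,
\]
where $J=\{j_1<\cdots<j_m\}$ and $L=\{l_1<\cdots<l_n\}$. Assume that
$\gamma=a-e_J\in C_g$ and $\lambda=b-e_L\in C_h$. Write $J_s=J\setminus\{j_s\}$
and $L_s=L\setminus\{l_s\}$. Let $dx_{I\sqcup I'}$ mean $dx_{I\cup I'}$ if $I$
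and $I'$ are disjoint and $0$ otherwise, and let $\chi_c=\prod_i\chi_i^{c_i}$
for $c\in\Z^N$. With $j=j_s$ and $b'=b-e_j$, define
\[
\kappa_s^{\alpha,\beta}=(-1)^{n(m-s)}
\Big(\prod_{r>s}q_{j_r,j}\Big)\Big(\prod_{i<j}q_{ij}^{b_i}\Big)\,\chi_{b'}(g)
\Big(\prod_{i>l}q_{il}^{a_ib'_l}\Big)
\prod_{\substack{i\in J_s,\ l\in L\\ i>l}}(-q_{li}).
\]
Define $\kappa_s^{\beta,\alpha}$ by interchanging the roles of $\alpha$ and
$\beta$.

\begin{Cor}\label{cor:explicit}
If $\gamma+\lambda\notin C_{gh}$, then $[\R\alpha,\R\beta]=0$. If
$\gamma+\lambda\in C_{gh}$, then
\[
[\R\alpha,\R\beta]=\frac1{|G|^2}\sum_{k,\ell\in G}\chi_\gamma(k)\chi_\lambda(\ell)
\big(X_{k,\ell}-(-1)^{(m-1)(n-1)}Y_{k,\ell}\big),
\]
where
\begin{align*}
X_{k,\ell}&=\sum_{s=1}^m(-1)^{(n-1)(s-1)}\kappa_s^{\alpha,\beta}\,
 b_{j_s}x^{a+b-e_{j_s}}\,kgk^{-1}\ell h\ell^{-1}\ot dx_{J_s\sqcup L},\\
Y_{k,\ell}&=\sum_{s=1}^n(-1)^{(m-1)(s-1)}\kappa_s^{\beta,\alpha}\,
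 a_{l_s}x^{a+b-e_{l_s}}\,\ell h\ell^{-1}kgk^{-1}\ot dx_{J\sqcup L_s}.
\end{align*}
Terms in which the exponent $b_{j_s}$, respectively $a_{l_s}$, is zero are
omitted.
\end{Cor}

\begin{proof}
We have ${}^k\alpha=\chi_\gamma(k)\,x^akgk^{-1}\ot dx_J$, and similarly for
${}^\ell\beta$. Conjugation does not change the values of the characters
$\chi_i$. Hence $P$ fixes every term in Theorem~\ref{thm:main} if
$\gamma+\lambda\in C_{gh}$, and kills every term otherwise. For the same reason,
it suffices to compute the terms with $k=\ell=1$. For $j=j_s$,
\[
\iota_j\alpha=(-1)^{m-s}\Big(\prod_{r>s}q_{j_r,j}\Big)x^ag\ot dx_{J_s},\qquad
\partial_j\beta=b_j\Big(\prod_{i<j}q_{ij}^{b_i}\Big)x^{b'}h\ot dx_L .
\]
In their product, moving $g$ past $x^{b'}$, reordering $x^ax^{b'}$, and
reordering $dx_{J_s}dx_L$ produce the last three factors of
$\kappa_s^{\alpha,\beta}$. The signs agree because
$(m-1)(n-1)+(m-s)=(n-1)(s-1)+n(m-s)$. Thus
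$(-1)^{(m-1)(n-1)}\alpha*\beta=X_{1,1}$, and by symmetry
$(-1)^{(m-1)(n-1)}\beta*\alpha=Y_{1,1}$.
\end{proof}

\begin{Rem}\label{rem:WZ}
Corollary~\ref{cor:explicit} gives \cite[Theorem~7.1]{WZ}, and its case $G=1$
gives \cite[Theorem~5.1]{WZ}. Those statements have
$\rho_s\,\partial_{[j]}(x^b)\cdot x^a$, with $j=j_s$ and an unspecified scalar
$\rho_s$, where we have
$\chi_\gamma(k)\chi_\lambda(\ell)\kappa_s^{\alpha,\beta}b_jx^{a+b-e_j}$, and
likewise in the second sum. The difference quotient there is
$\partial_{[j]}(x^b)=\sum_{r=1}^{b_j}u_r\ot v_r$, where $u_r\ot v_r$ is a
nonzero multiple of
\[
x_j^{b_j-r}x_{j+1}^{b_{j+1}}\cdots x_N^{b_N}\ot
x_1^{b_1}\cdots x_{j-1}^{b_{j-1}}x_j^{r-1},
\]
and $\partial_{[j]}(x^b)\cdot x^a=\sum_ru_rx^av_r$. Write
$u_rx^av_r=c_r\,x^{a+b-e_j}$, so that $c_r\in\k^\times$. Our term is then
\[
\sum_{r=1}^{b_j}\rho_{s,r}\,u_rx^av_r,\qquad
\rho_{s,r}=\chi_\gamma(k)\chi_\lambda(\ell)\,\kappa_s^{\alpha,\beta}\,c_r^{-1},
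\]
with $\rho_{s,r}=0$ instead if $\gamma+\lambda\notin C_{gh}$. This is the
formula of \cite{WZ} with one scalar for each term of the difference quotient,
which is how the scalars arise in the proof of Theorem~7.1 there. Whenever
$\partial_{[j]}(x^b)\cdot x^a\neq0$, they can be collected into a single scalar
$\rho_s$.

They cannot always be so collected. Take $\operatorname{char}\k\neq2$, $G=1$,
$N=3$, $q_{12}=-1$, and $q_{13}=q_{23}=1$. Let
$\alpha=x_1x_2\ot dx_1dx_2=\theta_1\smile\theta_2$ and $\beta=x_1^2\ot dx_3$.
The weight $(2,0,-1)$ of $\beta$ lies in $C_1$, and
Proposition~\ref{prop:euler} gives
\[
[\alpha,\beta]=2\beta t_2=-2x_1^2x_2\ot dx_2dx_3\neq0 .
\]
On the other hand,
$\partial_{[1]}(x_1^2)\cdot x_1x_2=x_1(x_1x_2)+(x_1x_2)x_1=0$, and
$\partial_{[2]}(x_1^2)=\partial_{[3]}(x_1x_2)=0$. So the termwise reading of the
coefficients is necessary.
\end{Rem}

Finally, we drop the assumption that the action is diagonal. Weights alone give
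the vanishing results \cite[Corollaries~7.3 and~7.4]{WZ}.

\begin{Cor}\label{cor:constant}
Let $G$ act linearly on $V$, preserving $R$, with $|G|\neq0$ in $\k$. If
$\alpha,\beta\in K^G$ are cocycles lying in $\k G\ot E$, then $[\alpha,\beta]=0$
in $\HH^{\bu}(S_{\bf q}(V)\rtimes G)$. In particular, every such $2$-cocycle is
a noncommutative Poisson structure, that is, its bracket with itself is zero in
cohomology.
\end{Cor}

\begin{proof}
Grade $B$ by $\Z$, with $V$ in weight $1$ and $G$ in weight $0$. We may assume
that $\alpha$ and $\beta$ have degrees $m$ and $n$, and hence weights $-m$ and
$-n$. By Propositions~\ref{prop:euler} and~\ref{prop:cup}, their bracket is
represented by an element of $K$ of degree $m+n-1$ and weight $-m-n$. In that
degree, all weights of $K$ are at least $-m-n+1$.
\end{proof}

\end{document}
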